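\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\octa}{\mathbb{O}}
\newcommand{\Ela}{\mathbb{E}\mathrm{la}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
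\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\cstrata}[1]{\overline{\Sigma}_{[#1]}}

\begin{document}

\title{Spectral and rational formulas for the distance to a symmetry class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74B05, 15A72, 57S15, 14P10, 90C23}
\keywords{Anisotropy, Symmetry classes, Rational invariants, B\'ezout identities, Sums of squares}

\begin{abstract}
We consider the problem of measuring how far a tensor is from a symmetry class. Polynomial relations decide whether a tensor is exactly symmetric, but their residuals do not measure this distance. For every representation of a compact Lie group, every symmetry class and every $\eps>0$, we prove that the distance is given, with \emph{relative} error $\eps$ and for all tensors at once, by a generalized singular value of an explicit matrix which is linear in the tensor. For a fixed group, the matrix involves only harmonics of degree polynomial in $1/\eps$ and in the order of the tensor. The squared distance is also given, with the same accuracy, by a rational invariant and by a fixed level of the sum-of-squares hierarchy. These results follow from a B\'ezout identity of bounded degree and almost optimal norm. No genericity assumption is made. As an application, we obtain a test for the symmetry class of a noisy tensor whose resolution is arbitrarily close to the best possible one.
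\end{abstract}

\maketitle

\begin{scriptsize}
\setcounter{tocdepth}{2}
\tableofcontents
\end{scriptsize}

% ----------------------------------------------------------------
\section*{Introduction}

\subsection*{Physical motivation}

The symmetries of a linear constitutive law are read in the isotropy group of the tensor which describes it. The space $\Ela$ of elasticity tensors splits in this way into eight classes \cite{FV96}. A measured tensor, however, is generically triclinic. What an experiment can tell is whether it is \emph{close} to a class, in comparison with the measurement error.

Auffray, Kolev and Petitot \cite{AKP} observed that criteria based on multiple eigenvalues are poorly suited to noisy data, and proposed to use polynomial relations between invariants instead. They computed such relations for fourth-order harmonic tensors, and identified the class of an elasticity tensor under a genericity assumption. The problem of \emph{exact} symmetry has since been solved for elasticity \cite{OKDD} and for piezoelectricity \cite{HJ}, and closed strata are known to be algebraic for every compact group \cite{ADGK}. These equations do not settle the question of noise. Indeed, no polynomial is comparable to a power of the distance to the tetragonal class (Proposition~\ref{prop:nopoly}).

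The distance itself has been studied since \cite{GTT}. It is defined by a non-convex minimization over the orientation \cite{FGB,MN}. Closed formulas are known for isotropy and in plane elasticity \cite{ADKD}, and covariants provide upper bounds \cite{DK}. The distance of a given tensor to the cubic class has been computed using Gr\"obner bases \cite{ADKP1} and Lasserre's relaxations \cite{Las,ADKP2}. The general convergence rates for such relaxations \cite{FF,LS}, and for their eigenvalue variants \cite{LJ}, are \emph{additive}: at a given level, the error is bounded by a fraction of the squared norm of the tensor. They say nothing when the tensor is very close to the class, which is the case of interest. Our aim is a single formula with a small \emph{relative} error for all tensors, including those which are close to several classes at very different scales.

\subsection*{Stable identification in a nutshell}

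Let a compact Lie group $G$ act on a Euclidean space $V$, and let $H$ be a closed subgroup. The possible orientations of $H$ are the points $x$ of $X=G/N_G(H)$. If $\Pi_x$ is the orthogonal projector onto the vectors fixed by the corresponding conjugate of $H$, the distance from $v$ to the vectors with at least this symmetry is
\[
 d(v)=\min_{x\in X}\abs{s_v(x)},\qquad s_v(x):=v-\Pi_xv .
\]
Each orientation gives an upper bound, so the difficulty lies in lower bounds. A map $q:X\to V$ such that
\[
 \sprod{q(x)}{s_v(x)}=1\qquad\text{for all }x\in X
\]
proves that $d(v)\ge 1/\max\abs{q}$. The map $s_v/\abs{s_v}^2$ is optimal, but it becomes singular as $d(v)\to0$. We show that one can nevertheless choose a \emph{polynomial} $q$, whose degree does not depend on $v$, and which is optimal up to a factor $1+\eps$. Once the degree is bounded, the search for $q$ becomes linear algebra.

This statement is of corona type \cite{Car} (see \cite{FHRT} for polynomials in one variable). It has no analogue for arbitrary polynomial systems, which may have complex zeros, and the proof uses the group at each step. The largest part of $v$ confines the good orientations to a submanifold. There, the problem is of the same kind, for a smaller group and possibly at a much smaller scale. A solution on the submanifold is then lifted with almost no loss.

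\subsection*{Organization of the paper}

Section~\ref{sec:poly} introduces the framework and states the main theorem. The lifting argument is given in Section~\ref{sec:descent}. The submanifolds to which it applies are described in Section~\ref{sec:cuts}, and the covariants which produce them are built in Section~\ref{sec:cov}. The main theorem is proved in Section~\ref{sec:proof}. Formulas for the distance are deduced in Section~\ref{sec:formulas} and applied to elasticity in Section~\ref{sec:ela}. The classical results that we use are stated in Appendix~\ref{sec:app}.

\subsection*{Main results}

For every compact Lie group $G$ there is a constant $A$ such that the following holds for all subgroups $H$, all representations $V$ of order at most $n$, and all $\eps\in(0,1/2]$.
\begin{itemize}
\item If $d(v)>0$, the equation $\sprod{q}{s_v}=1$ has a polynomial solution of degree at most $(n/\eps)^A$ with $\abs q\le(1+\eps)/d(v)$ (Theorem~\ref{thm:main}).
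\item A generalized singular value $\delta(v)$ of an explicit matrix, linear in $v$ and built from harmonics of degree at most $(n/\eps)^A$, satisfies $(1-\eps)\,d\le\delta\le d$ on all of $V$ (Theorem~\ref{thm:svd}).
\item The function $d^2$ is, with relative error $\eps$, a quotient of two polynomial invariants (Theorem~\ref{thm:rational}).
\item The sum-of-squares relaxation of degree $(n/\eps)^A$ computes $d(v)^2$ with relative error $\eps$, for every $v$ (Theorem~\ref{thm:sos}).
\end{itemize}
The distance between two orbits is a particular case (Corollary~\ref{cor:orbits}). The exponent $A$ is not computed.

\subsection*{Notations}

Representations are real, orthogonal and finite dimensional. The Lie algebra of each compact group carries a fixed invariant scalar product. A representation has \emph{order at most $n$} if $\abs{\xi v}\le n\abs\xi\abs v$ for all $\xi$ in the Lie algebra and all $v$. For $\SO(3)$ and $\OO(3)$, with the usual normalization, this holds for any space of tensors of order $n$. The projector onto the vectors fixed by $H$ is written $\Pi_H$, in any representation.

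The identity component of $G$ is $G^\circ=ZS$, where $Z$ is its connected center and $S=[G^\circ,G^\circ]$ is semisimple, with Lie algebra $\fs$. The unit circle is $\TT$. Invariant measures have mass one. The sup norm is $\norm f$ and the $L^2$ norm is $\norm f_2$.

The letter $C$ denotes constants, which may change from line to line and which depend only on data declared to be fixed. They never depend on $V$, $v$, $n$ or $\eps$. When $N\ge2$, constant factors are absorbed in $N^C$.

% ----------------------------------------------------------------
\section{Polynomials on homogeneous spaces}
\label{sec:poly}

In this section, a fixed compact Lie group $\Gamma$ acts transitively on a manifold $Y$, which is given the quotient metric. We write $\partial_\xi f(y)=\frac{d}{dt}f(\exp(t\xi)y)|_{t=0}$.

\subsection{Degree}

A function on $Y$ is a \emph{polynomial of degree at most $m$} if its translates span a finite dimensional representation of order at most $m$. These functions form a space $\PP_m(Y)$, which is a sum of isotypic components of $L^2(Y)$. On the $2$-sphere, it is spanned by the spherical harmonics of degree at most $m$. Vector-valued maps are treated componentwise. The following facts are standard.
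\begin{itemize}
\item The degree of a product is at most the sum of the degrees. The degree is unchanged by translations and by pull-back to $\Gamma$. A matrix coefficient of a representation of order at most $n$ has degree at most $n$.
\item By Weyl's dimension formula, $\dim\PP_m(Y)\le\dim\PP_m(\Gamma)\le C(1+m)^{\dim\Gamma}$. Moreover $\norm f\le(\dim\PP_m(Y))^{1/2}\norm f_2$ on $\PP_m(Y)$.
\item Bernstein's inequality, applied along one-parameter subgroups, gives $\norm{\partial_\xi f}\le m\abs\xi\norm f$ on $\PP_m(Y)$. In particular $f$ is $m\norm f$-Lipschitz on each component of $Y$.
\end{itemize}
By duality, a linear estimate in the sup norm holds with the same constant for maps with values in any Euclidean space.

\subsection{Smoothing and extension}

Suppose that $\Gamma$ is connected and that $Y$ is a fixed orbit in the unit sphere of a representation $U$. This covers the case $Y=\Gamma$, using a faithful matrix representation. As in the polynomial kernel method \cite{FF}, set
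\[
 T_Mf(y)=c_M\int_Y\Big(\frac{1+\sprod y{y'}}2\Big)^Mf(y')\,dy',
\]
where $c_M$ is chosen so that $T_M1=1$. The function $T_Mf$ has degree at most $CM$. The kernel is $c_M(1-\abs{y-y'}^2/4)^M$. Hence $c_M\le CM^{\dim Y/2}$, and the mean of $\dist(y,y')$ against the kernel is at most $CM^{-1/2}$. Since $T_M$ is equivariant, it preserves $\PP_m(Y)$, and
\begin{equation}\label{eq:smooth}
 \norm{T_Mf-f}\le CmM^{-1/2}\norm f,\qquad f\in\PP_m(Y).
\end{equation}

\begin{lem}\label{lem:ext}
There is a linear map $f\mapsto\hat f$, from $\PP_m(Y)$ to the real homogeneous polynomials on $\RR\oplus U$ of some degree $M\le C(1+m)^2$, such that $\hat f\big((1,y)/\sqrt2\big)=f(y)$ for $y\in Y$, and $\abs{\hat f}\le(2+m)^C\norm f$ on the unit sphere of $\CC\oplus U_\CC$.
\end{lem}

\begin{proof}
By \eqref{eq:smooth}, we can choose $M$ so that $T_M$ has an inverse of norm at most $2$ on $\PP_m(Y)$. Put
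\[
 \hat f(z_0,z)=c_M\int_Y\Big(\frac{z_0+\sprod z{y'}}{\sqrt2}\Big)^M\,T_M^{-1}f(y')\,dy' .
\]
The expression in parentheses has modulus at most one on the complex unit sphere.
\end{proof}

\subsection{Closed strata}

Let $\cstrata H=G\cdot V^H$ be the set of vectors which have at least the symmetry $[H]$. For $x=gN_G(H)$, put $\Pi_x=g\Pi_Hg^{-1}$. If $V$ has order at most $n$, the map $s_v(x)=v-\Pi_xv$ has degree at most $2n$ on $X=G/N_G(H)$, and $d(v)=\min\abs{s_v}$ is the distance from $v$ to $\cstrata H$.

\begin{thm}\label{thm:main}
For every compact Lie group $G$ there is a constant $A$ with the following property. Let $H$ be a closed subgroup, $V$ a representation of order at most $n$, where $n\ge1$ is an integer, and $0<\eps\le1/2$. For every $v\notin\cstrata H$, there is a polynomial map $q:X\to V$ of degree at most $(n/\eps)^A$ such that
\[
 \sprod{q(x)}{s_v(x)}=1\quad\text{and}\quad\abs{q(x)}\le\frac{1+\eps}{d(v)}\qquad\text{for all }x\in X .
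\]
\end{thm}

\begin{rem}
Every solution satisfies $\norm q\ge1/d(v)$. The bound on the degree depends neither on $H$, nor on $\dim V$, nor on the ratio $d(v)/\abs v$.
\end{rem}

% ----------------------------------------------------------------
\section{Lifting certificates from a submanifold}
\label{sec:descent}

In this section, $\Gamma$ is a fixed compact connected Lie group, $N\ge2$, and $s:\Gamma\to V$ is a polynomial map without zeros. The induction that we have in view requires the norm of $V$ to vary with the point of $\Gamma$.

\subsection{Gauges and certificates}

A \emph{gauge of size $N$} is a family of norms $\abs\cdot_\gamma$ on $V$, indexed by $\gamma\in\Gamma$, such that
\[
 N^{-1}\abs q\le\abs q_\gamma\le N\abs q,\qquad
 \big|\abs q_\gamma-\abs q_{\gamma'}\big|\le N\dist(\gamma,\gamma')\abs q .
\]
The dual norms $\abs\cdot^*_\gamma$ lie between $N^{-1}\abs\cdot$ and $N\abs\cdot$, and satisfy
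\begin{equation}\label{eq:dual}
 \abs e^*_{\gamma'}\le\big(1+N^2\dist(\gamma,\gamma')\big)\abs e^*_\gamma .
\end{equation}
Put $d=\min_\gamma\abs{s(\gamma)}^*_\gamma$. An \emph{$N$-certificate} is a polynomial map $q$ such that
\[
 \sprod qs=1,\qquad\abs{q(\gamma)}_\gamma\le(1+1/N)/d\quad\text{for all }\gamma .
\]
The same definition applies on a homogeneous submanifold of $\Gamma$. The minimum is then taken over the submanifold, which can only increase $d$.

\subsection{Cuts}

Let $F:\Gamma\to\RR^p$ be a polynomial map with $\norm F\le1$, and let $Y$ be its zero set, which may be empty. We assume that $Y$ has finitely many components, each of them homogeneous under a given compact connected group. The degree of a function on $Y$ is then defined component by component. Put $\mu_m=(N(1+m))^\kappa$. We say that $F$ is a \emph{cut with parameters $(N,\kappa)$} if it has degree at most $N^\kappa$ and if the following conditions hold.
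\begin{enumerate}
\item[(C1)] Every vector-valued polynomial $f$ of degree at most $m$ on $Y$ has an extension to $\Gamma$ of degree at most $\mu_m$ and norm at most $\mu_m\norm f$.
\item[(C2)] Every $f\in\PP_m(\Gamma)$ which vanishes on $Y$ can be written $f=\sprod\rho F$, with $\deg\rho\le\mu_m$ and $\norm\rho\le\mu_m\norm f$.
\item[(C3)] There are polynomial families of linear maps $\alpha(\gamma):\RR^p\to\operatorname{Lie}\Gamma$ and of bilinear maps $\beta(\gamma):\RR^p\times\RR^p\to\RR^p$, of degree and norm at most $N^\kappa$, such that the derivation $\tau f(\gamma)=\partial_{\alpha(\gamma)F(\gamma)}f(\gamma)$ satisfies
\[
 F-\tau F=\beta(F,F).
\]
\item[(C4)] If $Y\neq\emptyset$, then $\dist(\gamma,Y)\le N^\kappa\abs{F(\gamma)}$.
\end{enumerate}
The vector field $\tau$ vanishes on $Y$ and plays the role of the radial field in the normal directions. The constant map $F=1$ is a cut, with $Y=\emptyset$.

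\subsection{The lifting lemma}

\begin{lem}\label{lem:lift}
Suppose that $s$ has degree at most $N$ and that $\norm s\le r$. Let $F$ be a cut with parameters $(N,\kappa)$ such that
\[
 rF=Qs,
\]
where $Q$ is a polynomial family of linear maps, of degree and norm at most $N^\kappa$. Suppose that, for each $N'\ge N$ and each gauge of size $N'$ on $\Gamma$, every component of $Y$ carries an $N'$-certificate of degree at most $(N')^{A_0}$. Then every gauge of size $N$ admits an $N$-certificate on $\Gamma$ of degree at most $N^A$, where $A$ depends only on $\Gamma$, $\kappa$ and $A_0$.
\end{lem}

\begin{proof}
We regard $\kappa$ and $A_0$ as fixed. Dividing $s$ by $r$, we may assume that $r=1$, so that $d\le N$.

\smallskip
\emph{Step 1: a crude solution.} The certificates on the components of $Y$ form a map of norm at most $2N/d$. Let $q_1$ be its extension given by (C1), with $q_1=0$ if $Y=\emptyset$. By (C2), we have $1-\sprod{q_1}s=\sprod\rho F=\sprod{Q^*\rho}s$. Thus $q_0=q_1+Q^*\rho$ satisfies
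\begin{equation}\label{eq:crude}
 \sprod{q_0}s=1,\qquad\deg q_0\le N^C,\qquad\norm{q_0}\le N^C/d .
\end{equation}
If $Y=\emptyset$, we even have $\norm{q_0}\le N^C$, and hence $d\ge N^{-C}$.

\smallskip
\emph{Step 2: the case $d\ge N^{-a}$, for any given $a$.} For each $\gamma$ there is a vector $e$ with $\sprod e{s(\gamma)}=1$ and $\abs e_\gamma\le1/d$. Patching the local solutions $e/\sprod es$ by a partition of unity, we get a continuous map $h$ with $\sprod hs=1$ and $\abs{h(\gamma)}_\gamma\le(1+1/2N)/d$. Let $h_M=T_Mh$. Since $s$ and the gauge are $N$-Lipschitz and $\norm h\le2N/d$,
\[
 d\,\abs{h_M(\gamma)}_\gamma\le1+\frac1{2N}+N^CM^{-1/2},\qquad
 \abs{1-\sprod{h_M}s}\le N^{C+a}M^{-1/2}.
\]
By \eqref{eq:crude}, the map $q=h_M+(1-\sprod{h_M}s)\,q_0$ is an $N$-certificate when $M$ is a large enough power of $N$. The exponent depends only on $a$ and on the fixed data.

\smallskip
\emph{Step 3: the case $d<N^{-a}$.} We choose $b\ge1$ and $a\ge2b+8$ at the end of the proof. By Step~1, we may assume that $Y\ne\emptyset$. Let $Ds(\gamma)$ be the linear map $\xi\mapsto\partial_\xi s(\gamma)$. We introduce a second gauge,
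\[
 \abs q'_\gamma=\max\big(\abs q_\gamma,\;N^b\abs{Ds(\gamma)^*q}\big),
\]
which has size $N^{b+2}$ by Bernstein's inequality. Its dual norm is
\[
 e\mapsto\min_\xi\big(\abs{e-\partial_\xi s(\gamma)}^*_\gamma+N^{-b}\abs\xi\big).
\]
We claim that its value at $e=s(\gamma)$ is at least $(1-1/8N)\,d$. Only the vectors with $\abs\xi<N^bd$ need to be considered. For these, put $\gamma'=\exp(-\xi)\gamma$. Taylor's formula gives $\abs{s(\gamma')-s(\gamma)+\partial_\xi s(\gamma)}\le N^2\abs\xi^2$. By \eqref{eq:dual},
\[
 d\le\abs{s(\gamma')}^*_{\gamma'}\le\big(1+N^{2+b-a}\big)\big(\abs{s(\gamma)-\partial_\xi s(\gamma)}^*_\gamma+N^{3+2b-a}d\big).
\]
The claim follows, because $a\ge2b+8$.

We apply the hypothesis to the second gauge, with $N'=N^{b+4}$. It gives a map $q_Y$ on $Y$ such that
\begin{equation}\label{eq:qY}
 \sprod{q_Y}s=1,\qquad\abs{q_Y(y)}_y\le\frac{1+1/3N}d,\qquad\abs{Ds^*q_Y}\le\frac{2N^{-b}}d .
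\end{equation}
From now on, $C_b$ denotes constants which may depend on $b$. The constants $C$ do not, and neither kind depends on $a$.

Let $q_1$ now denote an extension of $q_Y$ given by (C1), and use (C2) to write $f:=1-\sprod{q_1}s=\sprod{\rho_1}F$. We compute $f-\tau f$ in two ways. By (C3),
\[
 f-\tau f=\sprod{\rho_1}{\beta(F,F)}-\sprod{\tau\rho_1}F=\sprod{\rho_2}F,
\]
where $\rho_2=\beta(F,\cdot)^*\rho_1-\tau\rho_1$ vanishes on $Y$. From the definition of $f$,
\[
 f-\tau f=1-\sprod{q_1-\tau q_1}s+\sprod{\alpha^*Ds^*q_1}F .
\]
Setting $q_2=q_1-\tau q_1$ and $\rho=\rho_2-\alpha^*Ds^*q_1$, we obtain
\begin{equation}\label{eq:almost}
 1=\sprod{q_2}s+\sprod\rho F .
\end{equation}
The maps $q_2$ and $\rho$ have degree at most $N^{C_b}$ and norm at most $N^{C_b}/d$. On $Y$ we have $q_2=q_Y$ and, by \eqref{eq:qY}, $\abs\rho\le N^{C-b}/d$.

It remains to localize near $Y$. For an integer $\nu\ge1$, let
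\[
 \chi=(1-\abs F^2)^\nu,\qquad\omega=\sum_{i=0}^{\nu-1}(1-\abs F^2)^i,\qquad
 q=\chi q_2+Q^*(\chi\rho+\omega F).
\]
Since $\omega\abs F^2=1-\chi$, equation \eqref{eq:almost} gives $\sprod qs=1$. We have $0\le\chi\le1$, $0\le\omega\le\nu$ and $\chi\abs F\le\nu^{-1/2}$. We compare the values of $q_2$, $\rho$ and the gauge at $\gamma$ with their values at a nearest point of $Y$, using (C4) and Bernstein's inequality. This yields
\[
 d\,\abs{q(\gamma)}_\gamma\le1+\frac1{3N}+N^{C-b}+N^{C_b}\nu^{-1/2}+N^C\nu\,d .
\]
We choose first $b$, then $\nu$ of the order of a power of $N$, and finally $a$, so that each of the last three terms is at most $1/5N$. Then $q$ is an $N$-certificate whose degree is bounded by a fixed power of $N$. Step~2, with this value of $a$, covers the remaining case.
\end{proof}

% ----------------------------------------------------------------
\section{Two families of cuts}
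\label{sec:cuts}

In this section, $\Gamma_0$ is a fixed compact connected Lie group on which the cuts do not depend.

\subsection{Roots of unity}

\begin{lem}\label{lem:circle}
Let $1\le l\le N$ and $u\in\TT$. The map $F=(z^l-u)/2$, with values in $\CC=\RR^2$, is a cut of $\Gamma_0\times\TT$ with parameters $(N,C)$.
\end{lem}

\begin{proof}
The components of $Y$ are the sets $\Gamma_0\times\{z_j\}$, where $z_j^l=u$. For (C1), we interpolate with the real parts of the Lagrange polynomials $l^{-1}\sum_{i=0}^{l-1}(z/z_j)^i$, which are bounded by one.

For (C2), write $f=\sum_{\abs i\le m}f_iz^i$, where $f_i$ is a function on $\Gamma_0$ and $\norm{f_i}\le\norm f$. Then $f$ is divisible by $z^l-u$. The quotient has at most $2m+1$ coefficients, and each is a sum of at most $2m+1$ of the $f_i$, multiplied by numbers of modulus one.

For (C3), write $z=e^{i\phi}$ and take $\tau=2l^{-1}\operatorname{Im}(F/u)\,\partial_\phi$. A direct computation gives $F-\tau F=-F^2/u$. Finally, $\abs{F(z_je^{i\phi})}=\abs{\sin(l\phi/2)}$, which gives (C4).
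\end{proof}

\subsection{Fixed point sets}

We fix a representation $W$ of $G$ on which $Z$ acts trivially, a unit vector $c\in W$ and a closed subgroup $H'$ of $G$. Let $K_1$ be the identity component of the stabilizer $S_c$, and let $\Lambda$ be the identity component of the centralizer of $H'$ in $S$. Put
\[
 F(\sigma)=c-\sigma\Pi_{H'}\sigma^{-1}c,\qquad Y_0=\{\sigma\in S;\;F(\sigma)=0\}.
\]
We write $\RR[S]$ for the algebra of polynomials on $S$. Its complexification is the coordinate ring of $S_\CC$.

\begin{lem}\label{lem:ideal}
The components of $F$ generate the ideal $J\subset\RR[S]$ of all polynomials vanishing on $Y_0$, and the algebra $\RR[S]/J$ is smooth. The set $Y_0$ is a finite union of double cosets $K_1\sigma_i\Lambda$.
\end{lem}

\begin{proof}
The set $O=S_\CC\cdot Gc$ is a finite union of $S_\CC$-orbits, which are closed by (A2) of Appendix~\ref{sec:app}. It is therefore a smooth affine variety, stable under $H'$. The components of $F$ generate the same ideal as those of $(1-\Pi_{H'})\sigma^{-1}c$. This ideal defines the inverse image of the fixed point scheme $O^{H'}$ under the smooth map $\sigma\mapsto\sigma^{-1}c$ from $S_\CC$ to $O$.

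By (A3), $O^{H'}$ is smooth, and its tangent space at $z$ is $(\fs_\CC z)^{H'}=\fs_\CC^{H'}z$. Hence the inverse image is smooth, and the components of $O^{H'}$ are orbits of $\Lambda_\CC$. The same tangent space computation shows that $K_1\sigma\Lambda$ is open in $Y_0$ for each $\sigma\in Y_0$. The last assertion follows by compactness.

It remains to see that $Y_0$ is Zariski dense in the inverse image. Let $E$ be a component of $O^{H'}$ contained in $S_\CC c$, and let $z\in E$ have minimal Hermitian norm. The linear form $\xi\mapsto\sprod{i\xi z}z$ vanishes on $\fs^{H'}$. It is $H'$-invariant, because $z$ is fixed by $H'$, so it vanishes on $\fs$. By (A2), $z=\sigma^{-1}c$ for some $\sigma\in S$. The inverse image of $E$ is then $(S_c)_\CC\,\sigma\Lambda_\CC$, in which the subset $S_c\,\sigma\Lambda$ of $Y_0$ is Zariski dense.
\end{proof}

\begin{lem}\label{lem:fixed}
The map $F$ is a cut of $\Gamma_0\times S$ with parameters $(N,C)$, for every $N\ge2$. The components of its zero set are regarded as homogeneous spaces of $\Gamma_0\times K_1\times\Lambda$.
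\end{lem}

\begin{proof}
We place $S$ in the unit sphere of a space of matrices $U$. For (C1) and (C2), it is enough to construct \emph{linear} operators on $S$ with the required bounds. They are then applied for each fixed point of $\Gamma_0$, which does not increase the degree in that variable.

(C1) The components of $Y_0$ are orbits of $K_1\times\Lambda$ in $U$. On each of them we use Lemma~\ref{lem:ext}, and we multiply the extension by a fixed polynomial equal to $1$ on this orbit and to $0$ on the others. Such a polynomial exists because invariants separate the orbits of a compact group.

(C2) Let $P_1,\dots,P_t$ be real homogeneous generators of the ideal of the cone over $\{1\}\times Y_0$ in $\RR\oplus U$. If $f\in\PP_m(S)$ vanishes on $Y_0$, the form $\hat f$ given by Lemma~\ref{lem:ext} for the orbit $S$ belongs to this ideal. By Lemma~\ref{lem:division}, we have $\hat f=\sum P_iv_i$, where the $v_i$ have degree at most $C(1+m)^2$ and are bounded by $(2+m)^C\norm f$ on the unit sphere. We restrict this identity to the points $(1,\sigma)/\sqrt2$ and take real parts. By Lemma~\ref{lem:ideal}, each $P_i$ restricts to a fixed combination of the components of $F$. This gives $f=\sprod\rho F$ with the required bounds. The solution $\rho$ of least $L^2$ norm, among those satisfying the same degree bound, is linear in $f$. Its sup norm is larger by a factor at most $(2+m)^C$.

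(C3) Since $\RR[S]/J$ is smooth, the conormal map $J/J^2\to\Omega_{\RR[S]}\otimes\RR[S]/J$ has a left inverse. The module $\Omega_{\RR[S]}$ is free, so this left inverse lifts to a linear map $\Omega_{\RR[S]}\to J$. The latter is a derivation $\tau=\sum a_i\partial_{\xi_i}$, with $a_i\in J$, such that $f-\tau f\in J^2$ for all $f\in J$. As $J$ is generated by the components of $F$, this is (C3).

(C4) By Lemma~\ref{lem:ideal}, the differential of $F$ is injective on the normal bundle of $Y_0$. We conclude by compactness.
\end{proof}

% ----------------------------------------------------------------
\section{Covariants of bounded order}
\label{sec:cov}

We now show that the direction of any vector without $S$-invariant part determines a covariant in a \emph{fixed} representation, with polynomial bounds. In this section, $S$ is not trivial, $V$ has order at most $n\ge2$, $V^S=0$, and $u\in V$ is a unit vector. Put
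\[
 \ell(g)=\abs{gu-u},\qquad\bar\ell(\sigma)=\min_{z\in Z}\ell(\sigma z),\qquad E(t)=\{\sigma\in S;\;\bar\ell(\sigma)\le t\}.
\]
Both functions are subadditive and invariant under inversion, and $\ell(\exp\xi)\le n\abs\xi$.

\subsection{Approximate symmetries}

The next proof uses the commutator iteration of Solovay and Kitaev (see \cite{DN}).

\begin{lem}\label{lem:SK}
There are constants $\eta_0>0$ and $C$, depending only on $G$, such that $E(n^{-C})$ is not $\eta_0$-dense in $S$.
\end{lem}

\begin{proof}
Let $p=\dim S$. Since $\fs$ has a basis made of brackets, each $\xi\in\fs$ can be written $\sum_{i=1}^p[\xi_i,\xi_i']$ with $\abs{\xi_i},\abs{\xi_i'}\le C\abs\xi^{1/2}$.

Suppose that $E(t)$ is $\eta$-dense, with $\eta$ small. Any $\sigma\in S$ can be written $\exp(\xi)e$, with $e\in E(t)$ and $\abs\xi\le\eta$. Choose elements $e_i,e_i'$ of $E(t)$ within $\eta$ of $\exp\xi_i,\exp\xi_i'$. By the Campbell--Hausdorff formula, the product of the $p$ commutators $[e_i,e_i']$ is within $C\eta^{3/2}$ of $\exp\xi$. Hence there is $\eta_0$ such that, if $E(t)$ is $\eta$-dense with $\eta\le\eta_0$, then $E((4p+1)t)$ is $\eta/2$-dense.

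If $E(t)$ is $\eta_0$-dense, we iterate at most $C\log n$ times and find that $E(n^Ct)$ is $1/8n$-dense. Thus $\bar\ell\le n^Ct+1/8$ on $S$. Every element of $S$ is a commutator by (A4), and central factors do not affect commutators. Therefore $\ell\le4n^Ct+1/2$ on $S$. But the mean of $\ell^2$ over $S$ is $2$, because $V^S=0$. This bounds $t$ from below by a fixed negative power of $n$.
\end{proof}

\subsection{Construction of the covariant}

\begin{prop}\label{prop:cov}
There are a representation $W$ of $G$, on which $Z$ acts trivially and with $W^S=0$, a finite set $\mathcal C$ of unit vectors of $W$, and a constant $C$, all depending only on $G$, with the following property. For every $V$ and $u$ as above, there is a $G$-equivariant polynomial map $\Phi:V\to W$, of degree at most $n^C$, such that $\norm{D\Phi}\le n^C$ on the unit ball and $\Phi(u)\in S\cdot\mathcal C$.
\end{prop}

\begin{proof}
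Fix a finite family of open balls $\Omega\subset S$ of radius $\eta_0/2$, whose centers are $\eta_0/2$-dense. For each of them, the Stone--Weierstrass theorem on $G^\circ/Z$ gives a $Z$-invariant polynomial $\varphi_\Omega$ on $G^\circ$, of mean zero, with $\varphi_\Omega\ge1$ outside $\Omega Z$. We extend it by zero to $G$. Let $W$ be the span of the right translates of these functions. Its elements are $Z$-invariant and have mean zero on each component of $G$. Hence $W^S=0$.

By Lemma~\ref{lem:SK}, for some $t=n^{-C}$, one of the balls $\Omega$ does not meet $E(t)$. Thus $\ell>t$ on $\Omega Z$. For an integer $M\ge t^{-2}$, define
\[
 \Phi_0(w)=\int_G\Big(\frac{1+\sprod{gu}w}2\Big)^M\,g\cdot\varphi_\Omega\;dg .
\]
This map is equivariant. On the unit ball, $\abs{\Phi_0}\le C$ and $\norm{D\Phi_0}\le CM$. The function $\Phi_0(u)\in W$ takes at the identity the value
\[
 \int_{G^\circ}\big(1-\ell(g)^2/4\big)^M\varphi_\Omega(g)\,dg\;\ge\;C^{-1}(n\sqrt M)^{-\dim G}-Ce^{-Mt^2/4}.
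\]
Indeed, the integrand is non-negative outside $\Omega Z$, it is at least $3/4$ within distance $1/(n\sqrt M)$ of the identity, and its modulus is at most $Ce^{-Mt^2/4}$ on $\Omega Z$. Taking for $M$ a large enough power of $n$, we get $\abs{\Phi_0(u)}\ge n^{-C}$. Let $\Phi_1=\Phi_0/\abs{\Phi_0(u)}$ and $w_1=\Phi_1(u)$.

We still have to move the unit vector $w_1$ to one of finitely many orbits. For each unit vector $c\in W$, there is a smooth equivariant map $\psi_c:W\to W$ which coincides, on a neighborhood of $Gc$, with the nearest point projection onto $Gc$. Finitely many of these neighborhoods cover the unit sphere. The corresponding orbits are finite unions of $S$-orbits, and we let $\mathcal C$ be a set of representatives of the latter. Choose $c$ in the finite family such that $\psi_c(w_1)\in Gc$. By (A5), $\psi_c=\sum_ia_i\Psi_i$, where the $\Psi_i$ are fixed polynomial covariants and the $a_i$ are fixed functions, bounded on the unit sphere. The map
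\[
 \Phi=\sum_ia_i(w_1)\,\Psi_i\circ\Phi_1
\]
has the required properties.
\end{proof}

% ----------------------------------------------------------------
\section{Proof of the main theorem}
\label{sec:proof}

The induction bears on a more general statement. It allows a gauge, a torus mapped into $Z$, and an extra factor $B$ on which only the gauge depends.

\begin{prop}\label{prop:induction}
Fix a compact Lie group $G$, a compact connected Lie group $B$ and an integer $k\ge0$, and let $\Gamma=B\times\TT^k\times S$. There is a constant $A$ with the following property. Let $N\ge2$, let $H$ be a closed subgroup of $G$, $V$ a representation of order at most $N$, $v\in V$, and $j:\TT^k\to Z$ a morphism with $\norm{dj}\le N$. Put
\[
 s(b,\theta,\sigma)=v-Pv,\qquad P=g\Pi_Hg^{-1},\qquad g=j(\theta)\sigma .
\]
If $s$ has no zero on $\Gamma$, then every gauge of size $N$ admits an $N$-certificate of degree at most $N^A$.
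\end{prop}

\begin{proof}
We argue by induction on $(\dim S,k)$ in the lexicographic order, for all $G$ and $B$ simultaneously. We may always replace $N$ by a fixed power of $N$. The map $s$ has degree at most $N^C$, so it suffices to check the hypotheses of Lemma~\ref{lem:lift}.

Since $S$ is normal in $G$, the decomposition $V=V'\oplus V^S$, with $V'=(V^S)^\perp$, is $G$-stable. Write accordingly $v=v'+v''$ and $s=s'+s''$. The map $s''$ depends only on $\theta$. Put
\[
 r=\abs{v'}+\norm{s''},
\]
so that $0<\norm s\le r$. We cut according to the larger of the two terms.

\smallskip
\emph{Case 1: $\abs{v'}\ge r/2$.} Apply Proposition~\ref{prop:cov} to $u=v'/\abs{v'}$ in $V'$. A left translation by an element of $S$ replaces $v$ by a vector in its $S$-orbit, and transports $s$ and the gauge by isometries. We may thus assume that $\Phi(u)=c\in\mathcal C$.

Let $H'\supset H$ be the pointwise stabilizer of $W^H$, so that $W^{H'}=W^H$. It is an isotropy group of $W^{\oplus\dim W}$, and there are finitely many conjugacy classes of such groups by (A6). Since $Z\subset H'$, each of these is a finite union of $S$-conjugacy classes. A right translation by an element of $S$ conjugates $H$ and $H'$. We may thus assume that $H'$ belongs to a fixed finite list.

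Lemma~\ref{lem:fixed} now provides a cut $F$, with constants depending only on $G$, $B$ and $k$. As $Z$ acts trivially on $W$, we have $F=(1-P)c$. The vector $\Phi(Pu)$ is fixed by $gHg^{-1}$, by equivariance. Therefore
\[
 F=(1-P)\big(\Phi(u)-\Phi(Pu)\big)
  =(1-P)\Big(\int_0^1D\Phi\big(Pu+t(u-Pu)\big)\,dt\Big)\frac{s'}{\abs{v'}} .
\]
Hence $rF=Qs$, where $Q$ has degree and norm at most $N^C$.

Consider a component $Y_i=B\times\TT^k\times K_1\sigma_i\Lambda$ of the zero set. Let $K=G_c$. It contains $Z$, so $K^\circ=ZK_1$, and it contains $H_i=\sigma_iH\sigma_i^{-1}$. Write $K_1=Z_1S_1$, where $Z_1$ is the connected center of $K_1$ and $S_1=[K^\circ,K^\circ]$. Since $W^S=0$, we have $\dim S_1<\dim S$. The group
\[
 \Gamma'=(B\times\Lambda)\times(\TT^k\times Z_1)\times S_1
\]
acts transitively on $Y_i$, with orbit map $(b,\lambda,\theta,z,\sigma)\mapsto(b,\theta,z\sigma\sigma_i\lambda^{-1})$. As $\Lambda$ centralizes $H$, the pull-back of $s$ to $\Gamma'$ is
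\[
 v-g'\,\Pi_{H_i}\,{g'}^{-1}v,\qquad g'=j(\theta)z\sigma .
\]
This is a system of the same form for the group $K$, the subgroup $H_i$ and the extra factor $B\times\Lambda$. Only finitely many pairs $(K,\Lambda)$ occur. A gauge of size $N'\ge N$ pulls back to a gauge of size $CN'$, so the induction hypothesis gives an $N'$-certificate of degree at most $(N')^C$ on $\Gamma'$. The system and the gauge are constant on the fibers of the orbit map, which are cosets of the stabilizer. Averaging over these fibers, we get a certificate on $Y_i$, and the degree increases by a bounded factor at most. Lemma~\ref{lem:lift} applies.

\smallskip
\emph{Case 2: $\norm{s''}\ge r/2$.} For $h\in H$, put
\[
 e_h(\theta)=\big(j(\theta)hj(\theta)^{-1}-1\big)v''=\big(j(\theta)hj(\theta)^{-1}-1\big)s''(\theta).
\]
The mean of $\abs{e_h(\theta)}^2$ over $H$ is $2\abs{s''(\theta)}^2$. We can therefore fix $h$ such that $\norm{e_h}\ge r/2$.

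We have $j(\theta)hj(\theta)^{-1}=\zeta(\theta)h$, where $\zeta(\theta)=j(\theta)\,hj(\theta)^{-1}h^{-1}$ is a morphism from $\TT^k$ to $Z$ with $\norm{d\zeta}\le2N$. Under $\zeta$, the complexification of $V^S$ splits into at most $N^C$ weight spaces, whose weights have norm at most $2N^2$. Pairing $e_h=\zeta\,hv''-v''$ with a suitable unit weight vector, we obtain a complex function
\[
 w=a_1\psi-a_2=Q_0s,\qquad\norm w\ge rN^{-C}.
\]
Here $\psi$ is a character of $\TT^k$, $a_1$ and $a_2$ are constants, and $Q_0$ has degree and norm at most $N^C$.

If $\psi$ is trivial, then $w$ is a constant, and Lemma~\ref{lem:lift} applies to the cut $F=1$. This covers in particular the initial case, where $k=0$ and $S$ is trivial.

Otherwise, $\norm w=\abs{a_1}+\abs{a_2}$. Write $a_i=\abs{a_i}u_i$ with $u_i\in\TT$. The identities
\begin{align*}
 \abs{a_1}^2-\abs{a_2}^2&=\bar a_1\bar\psi\,w+a_2\bar w,\\
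 (\abs{a_1}+\abs{a_2})(u_1\psi-u_2)&=2w-(\abs{a_1}-\abs{a_2})(u_1\psi+u_2)
\end{align*}
show that $F=(\psi-u_2/u_1)/2$ satisfies $rF=Qs$, where $Q$ has degree and norm at most $N^C$. By Euclid's algorithm, there is a change of coordinates in $\mathrm{GL}_k(\ZZ)$ after which $\psi=z^l$, where $z$ is the last coordinate and $1\le l\le N^C$. Its entries and those of its inverse are at most $N^C$. It therefore affects the degrees, $\norm{dj}$ and the size of the gauge by factors at most $N^C$.

By Lemma~\ref{lem:circle}, $F$ is then a cut. On a component $z=z_0$ of its zero set, $s$ is a system of the same form on $B\times\TT^{k-1}\times S$, with $H$ replaced by $j(z_0)Hj(z_0)^{-1}$. The induction hypothesis and Lemma~\ref{lem:lift} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each component of $X$ is the $G^\circ$-orbit of a conjugate of $H$. We apply Proposition~\ref{prop:induction} to this conjugate, with $B$ trivial, $j$ a fixed isomorphism onto $Z$, the Euclidean norm as gauge, and $N=Cn/\eps$. Averaging over the stabilizer gives a solution on the component. Together, these solutions form a polynomial on $X$ of degree at most $CN^C$.
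\end{proof}

% ----------------------------------------------------------------
\section{Formulas for the distance}
\label{sec:formulas}

We keep the notations of Theorem~\ref{thm:main}. The constant $A$ may be increased, but it still depends only on $G$.

\subsection{A singular value}

Let $D_m=\dim\PP_m(X)$, and let $\pr_m$ be the orthogonal projector of $L^2(X)$ onto $\PP_m(X)$. Consider the linear map
\[
 \mathcal M(v):\PP_{M+2n}(X)\to\PP_M(X)\otimes V,\qquad\lambda\mapsto\pr_M(\lambda s_v).
\]
It is the transpose of the Macaulay matrix $q\mapsto\sprod q{s_v}$ of the equations $s_v=0$, and it depends \emph{linearly} on $v$. For integers $0\le L\le M$, put
\begin{equation}\label{eq:delta}
 \delta(v)=\sqrt{\frac{D_L}{D_M}}\;\inf_{\pr_L\lambda\neq0}\frac{\norm{\mathcal M(v)\lambda}_2}{\norm{\pr_L\lambda}_2}.
\end{equation}
Up to the constant factor, this is the smallest generalized singular value of the pair $(\mathcal M(v),\pr_L)$. It is $G$-invariant, since $\mathcal M(gv)=g\mathcal M(v)g^{-1}$.

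\begin{thm}\label{thm:svd}
For all $L\le M$, we have $\delta\le d$. There are integers $L\le M\le(n/\eps)^A$, depending only on $G$, $H$, $n$ and $\eps$, such that
\[
 (1-\eps)\,d(v)\le\delta(v)\le d(v)\qquad\text{for all }v\in V .
\]
\end{thm}

\begin{proof}
Let $x$ be a point where $\abs{s_v}$ is minimal, and let $k_m\in\PP_m(X)$ represent the evaluation at $x$. By homogeneity, $\norm{k_m}_2^2=D_m$. For $\lambda=k_{M+2n}$ we have $\pr_L\lambda=k_L$. We also have $\mathcal M(v)\lambda=k_M\,s_v(x)$, since $\sprod f{s_v}\in\PP_{M+2n}(X)$ for all $f\in\PP_M(X)\otimes V$. This proves that $\delta\le d$.

Suppose that $d(v)>0$. Let $q$ be given by Theorem~\ref{thm:main} for $\eps/2$, and let $m\ge1$ be an integer bound for its degree, independent of $v$. Take $M=L+m$. For any $\lambda$, the function $f=\pr_L\lambda$ satisfies
\[
 \norm f_2^2=\int_X\lambda f\sprod q{s_v}=\int_X\sprod{\mathcal M(v)\lambda}{fq}
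 \le\frac{1+\eps/2}{d(v)}\,\norm{\mathcal M(v)\lambda}_2\norm f_2 .
\]
Hence $\delta\ge(D_L/D_M)^{1/2}d/(1+\eps/2)$. It remains to choose $L$ so that $D_{L+m}\le(1+\eps)D_L$. If this failed for all $L=0,m,\dots,(t-1)m$, we would have
\[
 (1+\eps)^t\le D_{tm}\le C(1+tm)^{\dim G},
\]
which is false for some $t\le Cm/\eps^2$. For such an $L$, we get $\delta\ge d/(1+\eps/2)^2\ge(1-\eps)d$.
\end{proof}

\subsection{A rational invariant}

\begin{thm}\label{thm:rational}
For every $\eps>0$, there are homogeneous polynomial invariants $I_1$ and $I_2$ on $V$ such that, outside $\cstrata H$, we have $I_2>0$ and
\[
 (1-\eps)\,d^2\le I_1/I_2\le(1+\eps)\,d^2 .
\]
\end{thm}

\begin{proof}
We may assume that $\cstrata H\ne V$ and $\eps\le1/2$. By (A6), $\cstrata H$ is an algebraic cone. Summing squares of homogeneous equations and averaging over $G$, we get an invariant form $f\ge0$, of some degree $2e$, whose zero set is $\cstrata H$. By Taylor's formula, $f(v)/\abs v^{2e-2}$ is bounded by a multiple of $d(v)^2$. Take $L$ and $M$ as in Theorem~\ref{thm:svd}, and let $\vartheta$ be a positive multiple of $f/\abs v^{2e-2}$ such that $\vartheta D_{M+2n}\le\eps\,d^2D_M$. Outside $\cstrata H$, the operator
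\[
 R(v)=\pr_L\big(\mathcal M(v)^*\mathcal M(v)+\vartheta(v)\big)^{-1}\pr_L
\]
is positive definite on $\PP_L(X)$, and rational in $v$. Its largest eigenvalue $\mu$ is given by
\[
 \frac1\mu=\inf_\lambda\frac{\norm{\mathcal M(v)\lambda}_2^2+\vartheta\norm\lambda_2^2}{\norm{\pr_L\lambda}_2^2}.
\]
Theorem~\ref{thm:svd} and the test function $k_{M+2n}$ show that
\[
 (1-\eps)^2d^2\le\frac{D_L}{D_M\,\mu}\le(1+\eps)\,d^2 .
\]
The sequence $\tr R^t$ is log-convex, so $D_L^{-1/(t+1)}\mu\le\tr R^{t+1}/\tr R^t\le\mu$. For $t$ large, independently of $v$, the invariant function
\[
 \frac{D_L}{D_M}\,\frac{\tr R^t}{\tr R^{t+1}}
\]
therefore lies between $(1-2\eps)d^2$ and $(1+2\eps)d^2$. By Cramer's rule, it is a quotient of homogeneous polynomial invariants, with a denominator which is positive outside $\cstrata H$. We conclude by halving $\eps$.
\end{proof}

\begin{rem}
This property is not shared by general real algebraic sets. The distance from $(t,0)$ to the cusp $y^2=x^3$ is of order $t^{3/2}$ for small $t>0$, and of order $\abs t$ for $t<0$. A rational function of $t$ vanishes to the same order on both sides.
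\end{rem}

\subsection{Sums of squares}

The sum-of-squares relaxation \cite{Las} bounds the minimum of a polynomial $f$ by the largest $t$ such that $f-t$ is a sum of squares of polynomials of a given degree. We regard here $s_v$ as a map on $G$.

\begin{thm}\label{thm:sos}
For every $v\in V$, the function $\abs{s_v}^2-(1-\eps)\,d(v)^2$ is a sum of squares of polynomials on $G$ of degree at most $(n/\eps)^A$.
\end{thm}

\begin{proof}
We may assume that $d=d(v)>0$. We work on each component of $G$, identified with $G^\circ$. Let $q$ be given by Theorem~\ref{thm:main}, and put $\mu=(1+2\eps)/d$ and $f=\mu^2-\abs q^2$. Then $\eps\mu^2/2\le f\le\mu^2$. By \eqref{eq:smooth}, there is an even integer $M\le(n/\eps)^C$ such that $\norm{T_M-1}\le\eps/4$ on polynomials of degree at most $2\deg q$. It follows that $f=T_Mf_1$ with $f_1\ge0$. The kernel of $T_M$ is a square, so $f$ is a sum of squares of degree at most $CM$. By Lagrange's identity,
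\[
 \mu^2\abs{s_v}^2-1=f\abs{s_v}^2+\abs{q\wedge s_v}^2 .
\]
Thus $\abs{s_v}^2-d^2/(1+2\eps)^2$ is a sum of squares. We conclude by replacing $\eps$ by $\eps/4$.
\end{proof}

\subsection{The distance between two orbits}

\begin{cor}\label{cor:orbits}
Let $v,w\in V$ and suppose that $\Delta=\min_g\abs{gv-w}$ is positive. There is a polynomial map $q:G\to V$, of degree at most $(n/\eps)^A$, such that $\sprod{q(g)}{gv-w}=1$ and $\norm q\le(1+\eps)/\Delta$. Moreover, $\abs{gv-w}^2-(1-\eps)\Delta^2$ is a sum of squares of polynomials of degree at most $(n/\eps)^A$.
\end{cor}

\begin{proof}
Let $(G\times G)\rtimes\ZZ_2$ act on $V\oplus V$, and let $H$ be generated by the exchange of the two factors. Its conjugates are generated by the involutions $(v,w)\mapsto(g^{-1}w,gv)$, $g\in G$. Hence $s_{(v,w)}=\frac12(v-g^{-1}w,\,w-gv)$ and $d=\Delta/\sqrt2$. If $(q_1,q_2)$ is given by Theorem~\ref{thm:main}, take $q=(gq_1-q_2)/2$. The proof of Theorem~\ref{thm:sos} then applies to the map $gv-w$.
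\end{proof}

\begin{rem}
One cannot take $\eps=0$ in the last assertion, even with squares of arbitrary degree. Indeed, every polynomial on $\SO(3)$ has the form $\abs{gv-w}^2$ up to an additive constant, in a suitable representation. Since $\SO(3)$ has dimension three, it carries non-negative polynomials which are not sums of squares \cite{Sche}.
\end{rem}

% ----------------------------------------------------------------
\section{Towards a stable determination of elasticity classes}
\label{sec:ela}

We return to $G=\SO(3)$ and $V=\Ela$, for which $n=4$. We write $d_H$ and $\delta_H$ to indicate the class.

\subsection{Polynomial relations do not measure the distance}

\begin{prop}\label{prop:nopoly}
There is no polynomial $f$ on $\Ela$ and no exponent $\alpha>0$ such that $\abs f$ lies between two positive multiples of $d_{\DD_4}^{\,\alpha}$ on the unit ball.
\end{prop}

\begin{proof}
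We use the orthotropic harmonic tensors $D(\lambda_1,\lambda_2,\lambda_3)$ of \cite{AKP}, which are at least tetragonal when two of the $\lambda_i$ are equal. As an operator on symmetric matrices, $D$ has the eigenvalues
\[
 0,\qquad2\lambda_1,\quad2\lambda_2,\quad2\lambda_3,\qquad-\sigma_1\pm\sqrt{\sigma_1^2-3\sigma_2},
\]
where the $\sigma_i$ are the elementary symmetric functions of the $\lambda_i$. Fix a small $\lambda>0$, and let $D_t=D(\lambda-t,\lambda,\lambda+t)$. For small $t>0$, the six eigenvalues of $D_t$ are at mutual distances at least $2t$. A tensor which is at least tetragonal has a multiple eigenvalue. Weyl's perturbation inequality thus gives $d_{\DD_4}(D_t)\ge t$.

On the other hand, the upper bound on $\abs f$ forces the polynomial $f\circ D$ to be divisible by each $(\lambda_i-\lambda_j)^{\lceil\alpha\rceil}$. Hence $f(D_t)=O(t^{3\alpha})$, which contradicts the lower bound.
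\end{proof}

The proposition applies in particular to the squared norm of any polynomial covariant. Denominators are therefore unavoidable in Theorem~\ref{thm:rational}.

\subsection{Identification from a noisy measurement}

The spaces of orientations for the six non-trivial anisotropic classes are listed in Table~\ref{tab:X}, using the normalizers given in \cite{AKP}.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
H&\ZZ_2&\DD_2&\DD_3&\DD_4&\OO(2)&\octa\\ \hline\hline
X&\RR P^2&\SO(3)/\octa&\SO(3)/\DD_6&\SO(3)/\DD_8&\RR P^2&\SO(3)/\octa\\ \hline
\end{array}
\]
\caption{Spaces of orientations for the classes of $\Ela$.}
\label{tab:X}
\end{table}

For the monoclinic class, $s_{\mathbf C}(x)=\frac12(\mathbf C-r_x\cdot\mathbf C)$, where $r_x$ is the half-turn about the axis $x$. Its zeros are the normals characterized by the Cowin--Mehrabadi theorem \cite{CM}, and its norm is the monoclinic distance plotted in the pole figures of \cite{FGB}. The matrix $\mathcal M(\mathbf C)$ is then the matrix of the multiplication by $s_{\mathbf C}$ in a basis of even spherical harmonics.

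\begin{cor}\label{cor:noise}
Let $\delta_H$ be as in Theorem~\ref{thm:svd}, and let $\widetilde{\mathbf C}$ be a measurement of $\mathbf C$ with error at most $\eta$. Accept the symmetry $[H]$ when $\delta_H(\widetilde{\mathbf C})\le\eta$. Then:
\begin{enumerate}
\item $[H]$ is accepted if $\mathbf C$ has at least this symmetry;
\item $[H]$ is rejected if $d_H(\mathbf C)>(2+2\eps)\eta$.
\end{enumerate}
No test which satisfies (1) can reject, for all admissible measurements, a tensor with $d_H(\mathbf C)\le2\eta$.
\end{cor}

\begin{proof}
Since $d_H$ is $1$-Lipschitz, Theorem~\ref{thm:svd} gives
\[
 (1-\eps)\big(d_H(\mathbf C)-\eta\big)\le\delta_H(\widetilde{\mathbf C})\le d_H(\mathbf C)+\eta .
\]
This implies (1) and (2), because $(1-\eps)(1+2\eps)\ge1$. If $d_H(\mathbf C)\le2\eta$, the midpoint between $\mathbf C$ and a nearest point of $\cstrata H$ is an admissible measurement of both tensors.
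\end{proof}

\begin{rem}
For $\eta=0$, the greatest accepted class is the symmetry class of $\mathbf C$, with no genericity assumption. The corollary holds without change for piezoelectric, flexoelectric or strain-gradient tensors, and for any collection of tensors describing the same material.
\end{rem}

% ----------------------------------------------------------------
\section{Conclusion}

The distance to a symmetry class is defined by a non-convex problem, and it is not comparable to any polynomial in general. We have shown that it can be recovered, with any prescribed relative accuracy, from a fixed matrix which is linear in the tensor, or from a single rational invariant. This holds for all compact groups and all classes, uniformly near the more symmetric strata. Several questions are left open:
\begin{itemize}
\item The exponent $A$ depends on compactness arguments and is not explicit. We do not know whether the degree can be taken linear in $n$.
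\item The inequality $\delta\le d$ holds for all $L\le M$, so that \eqref{eq:delta} always provides a rigorous lower bound. The smallest levels which are accurate for elasticity remain to be determined, and no numerical study has been made here.
\item It would be useful to extract an almost optimal orientation, and hence a normal form, from the singular vector.
\end{itemize}

% ----------------------------------------------------------------
\appendix
\section{Classical results}
\label{sec:app}

\subsection{Statements}

\begin{enumerate}
\item[(A1)] \emph{Division with bounds} (\cite[Theorem 7.6.11]{Hor}, for the plurisubharmonic and Lipschitz weight $\abs z$). Given polynomials $P_1,\dots,P_t$ on $\CC^e$, there is a constant $C$ such that every $f$ in the ideal that they generate can be written $f=\sum P_iv_i$, with $v_i$ entire and
\[
 \sum_i\int\abs{v_i}^2e^{-\abs z}(1+\abs z^2)^{-C}\le C\int\abs f^2e^{-\abs z}.
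\]
\item[(A2)] \emph{Minimal vectors} \cite{KN,PS}. Let $c$ be a vector in a real representation of a compact connected group $S$. The orbit $S_\CC c$ is closed, and the stabilizer of $c$ in $S_\CC$ is $(S_c)_\CC$. The points $z$ of this orbit such that $\sprod{\xi z}z=0$ for all $\xi\in\fs$ (Hermitian product) are exactly those of $Sc$.
\item[(A3)] \emph{Fixed point schemes} \cite{Fog}. Let a compact group act linearly on a complex vector space and preserve a smooth closed subvariety. The fixed point scheme in this subvariety is smooth, and its tangent space at a point is the space of fixed tangent vectors.
\item[(A4)] \emph{Commutators} \cite{Got}. Every element of a compact connected semisimple Lie group is a commutator.
\item[(A5)] \emph{Smooth covariants} \cite{Schw,Poe}. Every smooth equivariant map $\psi:W\to W$, for a compact Lie group, is a finite sum $\sum a_i\Psi_i$ with $a_i$ smooth and $\Psi_i$ polynomial and equivariant. Following Malgrange, one obtains this by writing the invariant $\sprod{\psi(w)}{w'}$ as a smooth function of polynomial invariants, by Schwarz's theorem, and differentiating at $w'=0$.
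\item[(A6)] \emph{Isotropy strata} \cite{Bre,ADGK}. A representation of a compact Lie group has finitely many isotropy classes. For each of them, the set of vectors having at least this symmetry is real algebraic. For any closed subgroup $H$, the set $\cstrata H$ is a finite union of such sets.
\end{enumerate}

\subsection{Division of homogeneous polynomials}

\begin{lem}\label{lem:division}
Let $P_1,\dots,P_t$ be fixed homogeneous polynomials on $\CC^e$. Every homogeneous polynomial $f$ of degree $M$ in their ideal can be written $f=\sum P_iv_i$, where the $v_i$ are homogeneous of degree at most $M$ and, on the unit sphere, $\sup\abs{v_i}\le(2+M)^C\sup\abs f$.
\end{lem}

\begin{proof}
Homogeneous polynomials of distinct degrees are orthogonal for radial weights. In (A1), we may therefore replace $v_i$ by its component of degree $M-\deg P_i$. In polar coordinates, the radial integral on the right hand side is $(2M+2e-1)!$. The radial integrals on the left hand side are at least $(2+M)^{-C}$ times this number. This gives the estimate for the $L^2$ norms on the sphere. On homogeneous polynomials of degree at most $M$, these differ from the sup norms by a factor at most $(2+M)^C$.
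\end{proof}

% ----------------------------------------------------------------
\end{document}
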